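\documentclass[onecolumn,amsmath,amssymb,pre]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kb}{\bar k}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\proof}{\noindent\textit{Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}

\title{Order of the spin-glass transition of the Ising antiferromagnet in scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous analysis of the antiferromagnetic Ising model on uncorrelated networks with degree distribution $P(k)\propto k^{-\gamma}$, for every $\gamma>2$. Spin-glass order sets in at $\tanh^2(J/T_c)=\overline{k}/\overline{k(k-1)}$, and it is present at all temperatures when $\gamma\le3$. The singular part of the free energy is of order $(T_c-T)^3$ for $\gamma>4$ and $(T_c-T)^{(\gamma-1)/(\gamma-3)}$ for $3<\gamma<4$. The marginal cases $\gamma=3$ and $4$ are also settled. For $2<\gamma<3$ we find the exact high-temperature asymptotics. Its amplitude solves a Parisi problem and is strictly larger than the replica-symmetric value. The main tool is a comparison of the antiferromagnet with bond percolation.
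\end{abstract}
\maketitle

\section{Introduction}

Many technological, biological and social networks have broad degree distributions, often close to a power law $P(k)\sim k^{-\gamma}$ \cite{AB}. The hubs of these scale-free networks strongly affect cooperative phenomena \cite{DGM}. The ferromagnetic Ising model is the best understood example. Its critical exponents depend on $\gamma$ for $\gamma<5$, and it is ordered at every temperature for $\gamma\le3$ \cite{DGM,DGH}.

When the couplings are antiferromagnetic (AFM), odd loops cause frustration, and simulations show a spin-glass (SG) phase \cite{Bart,Herrero}. Herrero \cite{Herrero} studied uncorrelated networks with minimum degree $k_0$, and observed that the transition temperature $T_c$ grows when $\gamma$ falls or $k_0$ rises. For $\gamma<3$ his Binder cumulants had no common crossing. He left open whether the spins are then frozen at all temperatures.

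Here we answer this question and determine the singularity of the free energy for all $\gamma>2$. Theorem~\ref{t:exp} gives matching upper and lower bounds for $\gamma\ge3$. Theorem~\ref{t:amp} gives the exact asymptotics for $2<\gamma<3$. Theorems~\ref{t:q} and \ref{t:Tc} locate $T_c$ for any degree distribution with finite mean, and show that the overlap is nonzero at every $T<T_c$.

The closest earlier work is that of Kim, Rodgers, Kahng and Kim \cite{Kim}. They treated the $\pm J$ spin glass on the static model with replica-symmetric (RS) calculations. They predicted the threshold, and order-parameter exponents that correspond to our free-energy exponents. The AFM model was expected to behave similarly \cite{DGM}. Rigorously, its threshold is known on Erd\H{o}s--R\'enyi graphs \cite{CKPZ} and regular graphs \cite{CLMS}, and a variational theory covers prescribed degrees with a moment above the second \cite{CHL}. Recent papers describe the paramagnetic phase on regular graphs in detail \cite{Bencs} and prove the M\'ezard--Parisi formula for Poisson dilution \cite{OAI,Pan26}. To our knowledge, none of these proves the order of the transition or treats degrees of infinite variance. The main new step is an upper bound on the singular part of the free energy. It needs no assumption on the structure of the SG phase.

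Section II defines the model and proves a comparison lemma. Section III deals with the free energy, and Sec.~IV with the overlap and $T_c$. Section V contains the conclusions.

\section{Model and method}

Node $i=1,\dots,N$ carries $k_i$ link ends, or stubs. The $2L=\sum_ik_i$ stubs are paired uniformly at random. We assume that the empirical degree distribution converges to $P$, and its mean to $\kb=\sum_kkP(k)\in(0,\infty)$. We write
\[
\nu=\frac1{\kb}\sum_kk(k-1)P(k)\in[0,\infty].
\]
By a scale-free network we mean the case $P(k)=ck^{-\gamma}$ for $k\ge k_0\ge2$, with $\gamma>2$.

The energy is $J\sum_{\rm links}S_iS_j$, with $S_i=\pm1$ and $J>0$. Thermal averages are denoted by $\av{\cdots}$ and averages over the disorder by $[\cdots]$. For a stub $u$, $S_u$ is the spin of its node. With $\theta=\tanh(J/T)$, the partition function is $Z=2^N\cosh^L(J/T)\,W$, where
\[
W=2^{-N}\sum_S\prod_{\rm links}(1-\theta S_iS_j).
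\]
We call $-[\ln W]$ the \emph{deficit}. The free energy per node is
\begin{equation}
f=-T\ln2-\frac{\kb T}2\ln\cosh\frac JT+T\Delta,\qquad
\Delta(\theta)=-\lim_{N\to\infty}\frac{[\ln W]}N .
\label{f}
\end{equation}
The first two terms are the paramagnetic value, so $\Delta$ is the singular part.

We use the following known facts. The limit in (\ref{f}) exists and depends only on $P$, and deviations of $\ln Z$ of order $N$ have exponentially small probability \cite{Salez}. Neighborhoods of fixed radius converge in law to the Galton--Watson tree defined by $P$, also after independent deletion of links \cite{BR}. The pairing has no self-loops or multiple links with probability $e^{-o(N)}$ \cite{BR}. Hence $f$ is the same for uniformly random simple graphs, the ensemble considered in Ref.~\cite{Herrero}.

The \emph{cost} of a factor $\psi(S)$ is the increase $-[\ln\av\psi]$ of the deficit when $\psi$ is inserted. Let $u,v$ be drawn independently from a set $F$ of stubs, and put $m=\av{S_uS_v}$. In terms of replicas,
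\begin{equation}
\E_{uv}m^n=\av{Q_n^2},\qquad Q_n=\frac1{|F|}\sum_{u\in F}S_u^{(1)}\cdots S_u^{(n)} .
\label{Q}
\end{equation}
An AFM link between $u$ and $v$ therefore costs
\begin{equation}
-[\E_{uv}\ln(1-\theta m)]=\sum_{n\ge1}\frac{\theta^n}n[\av{Q_n^2}]\ge0 .
\label{cost}
\end{equation}
Drawing without replacement changes this by $O(1/|F|)$.

We compare models by a version of the interpolation method \cite{FLT,Salez}. Order the stubs at random and pair consecutive ones. Set aside about $\sqrt N$ pairs, which changes the deficit by $O(\sqrt N)$. Group the other pairs into blocks of $\ell$, and modify the blocks one at a time. Let $F$ consist of the stubs of the current block and the stubs set aside. Given the other blocks, the current block is a uniform sample from $F$ without replacement. Treating it as $2\ell$ independent draws gives an error $O(\ell^3/\sqrt N)$ per block, and $o(N)$ in total. So it suffices to compare the costs of two forms of a block for independent draws, with arbitrary $F$ and an arbitrary spin measure. We let $N\to\infty$ first and $\ell\to\infty$ afterwards.

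The first comparison replaces the AFM links by fewer and stronger links. Trading $\theta^2$ for a bond probability is the idea behind information percolation \cite{PW,ABA}. Here the couplings have a nonzero mean, which produces the term $n=1$ in (\ref{cost}). We pay for this term with the discarded pairs.

\begin{lemma}\label{l:comp}
Let $p,\alpha\in(0,1)$, and let $t$ be a random variable with $|t|\le\tau<1$. Suppose that
\begin{equation}
-\ln(1-\theta m)\le-p\,\E\ln(1-tm)+(1-p)\alpha m\qquad\text{for }|m|\le1 .
\label{hyp}
\end{equation}
Keep each pair independently with probability $p$, and give it an independent copy of $t$. Let $H$ be the graph of kept pairs, and let $X_B$ be the sum of $S_u$ over the discarded stubs of block $B$. Then $-[\ln W]\le-[\ln W']+o(N)$, where
\[
W'=2^{-N}\sum_S\exp\Big(-\artanh(\alpha)\sum_B|X_B|\Big)\prod_{ij\in H}(1-t_{ij}S_iS_j).
\]
\end{lemma}

\proof Let $M=|F|^{-1}\sum_{u\in F}S_u$, and define
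\[
K_{uv}=\frac{(1-\alpha MS_u)(1-\alpha MS_v)}{1-\alpha^2M^2}=e^{-\artanh(\alpha M)(S_u+S_v)} .
\]
For every spin configuration,
\[
\E_{uv}K_{uv}=\frac{(1-\alpha M^2)^2}{1-\alpha^2M^2}\le1-\alpha M^2 .
\]
Since $-\ln x\ge1-x$, it follows that $-\E_{uv}\ln\av{K_{uv}}\ge\alpha\av{M^2}=\alpha\,\E_{uv}m$. By (\ref{hyp}), the deficit does not decrease when an AFM link is replaced by $1-tS_uS_v$ with probability $p$ and by $K_{uv}$ otherwise. Make this replacement for each pair of the block in turn. The product of the factors $K_{uv}$ is then $e^{-\artanh(\alpha M)X_B}\ge e^{-\artanh(\alpha)|X_B|}$. Passing to this lower bound can only raise the deficit, and the result no longer involves $F$. \qed

The penalty on $X_B$ will be harmless for the following reason. Consider a spin measure built from $H$ and the $t_{ij}$. Suppose that its correlations $\av{S_uS_v}$, averaged over the $t_{ij}$, vanish for all but an expected fraction $o(1)$ of the pairs of stubs. Given $H$, the discarded stubs form a positive fraction of all stubs and are assigned to blocks at random. Hence $[\av{X_B^2}]\le2\ell+o(1)$, and
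\begin{equation}
\frac1N\sum_B[\av{|X_B|}]\le O(\ell^{-1/2})+o(1).
\label{pen}
\end{equation}

\section{Thermodynamic variables}

\subsection{Lower bound}

We start with an explicit consequence of the RS interpolation bound \cite{FLT}. Put
\[
\nu(z)=\frac1{\kb}\sum_kP(k)\frac{k(k-1)}{1+2kz}.
\]

\begin{proposition}\label{p:low}
We have $\Delta\ge0$ and, for $0<z\le\theta^2$,
\begin{equation}
\Delta\ge\frac{\kb z^2}{4\theta^2}\Big\{(1-3z)\theta^2\nu(z)-1\Big\}.
\label{low}
\end{equation}
\end{proposition}

\proof Adding the links one at a time and using (\ref{cost}) gives $\Delta\ge0$. We may therefore assume that the right side of (\ref{low}) is positive.

Call $1+\sqrt z\,\xi S_u$ a field, where $\xi$ is an independent random sign. Its cost is $\sum_{n\ \rm even}z^{n/2}[\av{Q_n}]/n$. We have $\theta^nQ_n^2\ge2z^{n/2}Q_n-(z/\theta)^n$. So a link costs at least twice as much as a field, minus
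\[
e_0=-\tfrac12\ln(1-z^2/\theta^2)\le\frac{z^2}{2\theta^2(1-z)} .
\]
Give a block independent Poisson numbers of links and fields, with means $\ell(1-s)$ and $2\ell s$. The $s$-derivative of its cost is at most $\ell e_0$. Fixing the numbers at $s=0$ and $s=1$ changes the cost by $O(\sqrt\ell)$. At $s=1$ the nodes are decoupled, and thus
\begin{equation}
\Delta\ge\sum_kP(k)V_k-\frac{\kb e_0}2,\qquad
V_k=-\E\ln\frac12\sum_{S=\pm1}\prod_{j=1}^k(1+\sqrt z\,\xi_jS).
\label{RS}
\end{equation}

Let $m_j$ be the magnetization of one spin in $j$ fields, and let $a_j=\E m_j^2$. Then $V_{j+1}-V_j=-\frac12\E\ln(1-zm_j^2)\ge za_j/2$. Given $m_{j-1}=m$, we have $m_j=(m+\sqrt z\,\xi_j)/(1+\sqrt z\,\xi_jm)$. Averaging over $\xi_j$ gives
\[
\E(\xi_jm_j\,|\,m)=\frac{\sqrt z\,(1-m^2)}{1-zm^2},\qquad
\E(1-m_j^2\,|\,m)=\frac{(1-m^2)(1-z)(1+zm^2)}{(1-zm^2)^2}.
\]
Comparing the two, $\E\,\xi_jm_j\ge\sqrt z\,(1-a_j)/(1+z)$. The signs $\xi_1,\dots,\xi_j$ are orthonormal and enter $m_j$ symmetrically, so Bessel's inequality yields
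\[
a_j\ge\frac{jz(1-a_j)^2}{(1+z)^2}\ge\frac{jz(1-2a_j)}{(1+z)^2}.
\]
Hence $a_j\ge jz(1-2z)/(1+2jz)$, and $V_k\ge z^2(1-2z)k(k-1)/\{4(1+2kz)\}$. Insert this in (\ref{RS}) and use $(1-2z)(1-z)\ge1-3z$. \qed

\subsection{Upper bound}

Define
\[
g(y)=1-\frac1{\kb}\sum_kkP(k)(1-y)^{k-1},\qquad b(y)=g(y)-yg'(y).
\]
Suppose that we reach a node along a link, and that each of its other stubs is marked independently with probability $y$. Then $g(y)$ is the probability of at least one mark, and $b(y)$ that of at least two.

\begin{proposition}\label{p:up}
Let $\theta<\tau<1$ and $p=\theta^2/\tau^2$. Let $y$ be the largest solution of $y=pg(y)$ in $[0,1]$. Then
\begin{equation}
\Delta\le\frac{\kb\,p\,b(y)^2}{1-\tau}.
\label{up}
\end{equation}
\end{proposition}

\proof \emph{Dilution.} Take $t=\pm\tau$ with $\E t=\theta$. Write
\[
-\ln(1-x)=x+x^2\chi(x),\qquad\chi(x)=\int_0^1\frac{s\,ds}{1-sx}.
\]
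The function $\chi$ is convex for $x<1$. Since $pt^2=\theta^2$, Jensen's inequality gives $-p\,\E\ln(1-tm)\ge p\theta m+\theta^2m^2\chi(\theta m)$. This is (\ref{hyp}) with $\alpha=\theta$, so Lemma~\ref{l:comp} applies.

\emph{Branch points.} Fix an integer $d$. Call a stub $d$-alive if a nonbacktracking walk of $d$ links of $H$ starts with it. Let $U$ be the set of nodes with at least three $d$-alive stubs. A stub is $d$-alive whenever a nonbacktracking walk starting with it reaches $U$ or a cycle, because such a walk can be continued.

Consider a component of $H\setminus U$. If it had three links to $U$, or a cycle and a link to $U$, or two cycles, one of its nodes would have three such stubs. This is impossible. So each component is either a tree with at most two links to $U$, or is unicyclic and not linked to $U$.

Fix the spins in $U$, and average $\prod_H(1-t_{ij}S_iS_j)$ over the other spins. A tree with at most one link to $U$ gives $1$. A path of $n$ links that joins nodes of $U$ through nodes outside $U$ gives, together with its dangling trees, a factor $1\pm\tau^n$. A unicyclic component gives at least $1-\tau$. There are $o(N)$ of the latter, since their cycles are disjoint and only $o(N)$ nodes lie on cycles of bounded length.

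Now take the spins in $U$ independent and uniform, and give the other spins their conditional Gibbs law on $H$. Apply Jensen's inequality to the penalty under this measure. With $N_n$ the number of the above paths having $n$ links, we get
\begin{equation}
-[\ln W']\le\sum_n[N_n]\,\omega_n+\artanh(\theta)\sum_B[\av{|X_B|}]+o(N),
\qquad\omega_n=-\ln(1-\tau^n).
\label{paths}
\end{equation}

\emph{Counting on the tree.} In the local limit, $y$ is the probability that a stub starts an infinite nonbacktracking walk in $H$. Call such a stub alive, and put $\mu=pg'(y)$. If $y>0$, then $g$ is strictly concave and so $\mu<1$. Each end of a path needs at least two further alive stubs, and each inner node must have none. Local convergence therefore gives
\[
\lim_{d\to\infty}\lim_{N\to\infty}\frac{[N_n]}N=\frac{\kb}2\,p\,b(y)^2\mu^{n-1}\le\frac{\kb}2\,p\,b(y)^2 .
\]
If $y=0$, all clusters are finite and the limit is zero. The paths share no links, so $\sum_nN_n\le L$. As $\omega_n\to0$, we may exchange the limits with the sum over $n$. Moreover,
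\[
\sum_n\omega_n=\sum_{j\ge1}\frac{\tau^j}{j(1-\tau^j)}\le\sum_{j\ge1}\frac1{j^2(1-\tau)}\le\frac2{1-\tau}.
\]
So the first term of (\ref{paths}) contributes at most the right side of (\ref{up}).

\emph{The penalty.} For $i\notin U$, let $C_i$ be the component of $i$ in $H\setminus U$ together with its neighbors in $U$. For $i\in U$, let $C_i=\{i\}$. If $C_i$ and $C_j$ are disjoint, then $S_i$ and $S_j$ are independent with mean zero.

On the limiting tree, $C_i$ is almost surely finite. Otherwise it would contain a ray whose nodes, from the $d$th on, have no alive stub off the ray. A given stub starts a walk through $n$ such nodes with probability at most $\mu^n$, which tends to zero when $y>0$. When $y=0$ there are no rays. By local convergence, the sets $C_i$ of two random stubs are thus disjoint with probability $1-o(1)$. Equation (\ref{pen}) applies and finishes the proof. \qed

\subsection{Singular part for $\gamma\ge3$}

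We write $A\asymp B$ if $A/B$ stays between positive constants that depend only on $P$.

\begin{theorem}\label{t:exp}
For scale-free networks with $\gamma>3$, as $\varepsilon=\nu\theta^2-1\downarrow0$,
\[
\Delta\asymp\begin{cases}
\varepsilon^3,&\gamma>4,\\
\varepsilon^3/\ln^2\varepsilon,&\gamma=4,\\
\varepsilon^{(\gamma-1)/(\gamma-3)},&3<\gamma<4 .
\end{cases}
\]
The first line also holds for every $P$ with finite third moment and $\nu>1$, including regular and Poisson networks. For $\gamma=3$, as $T\to\infty$,
\[
\Delta\asymp\exp\Big(-\frac{2\kb T^2}{cJ^2}\Big).
\]
\end{theorem}

\proof Let $\nu<\infty$, and put $\rho(y)=\sum_kk^2P(k)\min(1,ky)$. As $y\to0$, $\rho(y)$ is of order $y$, $y\ln(1/y)$ and $y^{\gamma-3}$ in the three cases. Termwise comparison gives
\[
\nu-\nu(y)\asymp\nu-\frac{g(y)}y\asymp\rho(y),\qquad
b(y)\le\frac1{\kb}\sum_kkP(k)\min(1,k^2y^2)\le\frac{y\rho(y)}{\kb}.
\]
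Define $y_\varepsilon$ by $\rho(y_\varepsilon)=\varepsilon$. The claim is that $\Delta\asymp\varepsilon y_\varepsilon^2$.

The braces in (\ref{low}) are at least $\varepsilon-C\rho(z)$. Taking $z$ to be a small constant times $y_\varepsilon$ proves the lower bound. In (\ref{up}), take $\tau^2=1-\varepsilon$. Then $\nu-g(y)/y=\nu-1/p=O(\varepsilon)$. Hence $y=O(y_\varepsilon)$ and $b(y)=O(\varepsilon y_\varepsilon)$, which proves the upper bound.

For $\gamma=3$, both $\nu(y)$ and $g(y)/y$ equal $(c/\kb)\ln(1/y)+O(1)$, and $b(y)=O(y)$. Let $y_\theta=\exp(-\kb/c\theta^2)$. If $z$ is a small constant times $y_\theta$, the braces in (\ref{low}) exceed $\theta^2$ for small $\theta$. In (\ref{up}), take $\tau^2=1-\theta^2$. Then $1/p=\theta^{-2}-1$, so $y\asymp y_\theta$, and $p/(1-\tau)=O(1)$. Thus $\Delta\asymp y_\theta^2$. Finally, $\theta^{-2}=T^2/J^2+O(1)$. \qed

\subsection{Singular part for $2<\gamma<3$}

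In this range we can also find the amplitude. Let $\zeta$ be a probability measure with finite support in $[0,\infty)$. Put $x(s)=\zeta([0,s])$ and $r^2=\int s^2d\zeta$. For $w\ge0$, let $\phi(s,h)$ solve the Parisi equation
\[
\partial_s\phi+\frac w2\Big\{\partial_h^2\phi+x(s)(\partial_h\phi)^2-1\Big\}=0,
\]
with $\phi=\ln\cosh h$ for $s$ beyond the support of $\zeta$. It is solved by a finite sequence of Cole--Hopf transformations, and $|\partial_h\phi|\le1$. Define $D_\zeta(w)=-\phi(0,0)$ and
\begin{equation}
A_\gamma=\sup_\zeta\Big\{\int_0^\infty w^{-\gamma}D_\zeta(w)\,dw-\frac{r^2}4\Big\}.
\label{A}
\end{equation}
Let $A_\gamma^{\rm RS}$ be the supremum over point masses only.

\begin{theorem}\label{t:amp}
For scale-free networks with $2<\gamma<3$, as $T\to\infty$,
\[
\Delta=\{1+o(1)\}\,A_\gamma\,\kb\Big(\frac c{\kb}\Big)^{2/(3-\gamma)}\Big(\frac JT\Big)^{2(\gamma-1)/(3-\gamma)} .
\]
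Moreover, $0<A_\gamma^{\rm RS}<A_\gamma<\infty$.
\end{theorem}

\proof \emph{Gaussian models.} Comparisons with Gaussian models are well known at large mean degree \cite{GT,DMS}. Here the mean degree is fixed and $\Delta$ is a high power of $\theta$, so the errors must be relative ones.

Take node weights $\kappa_i=\kappa(k_i)$, where either $\kappa(k)=k$ or $\kappa(k)=k\,1_{\{k\ge1/\theta\}}$. Let $R=(2L)^{-1}\sum_i\kappa_iS_i^{(1)}S_i^{(2)}$. By (\ref{Q}), $\av{R^2}=(2L)^{-2}\sum_{ij}\kappa_i\kappa_j\av{S_iS_j}^2$. An \emph{increment} of strength $\delta$ is a factor $e^{Y-{\rm Var}Y/2}$, where $Y(S)$ is a centered Gaussian process with covariance $\delta R^2$. Strengths of independent increments add. Let $\Gamma(\lambda)$ be the limiting deficit per node of a single increment of strength $\lambda L$.

Gaussian integration by parts shows that the $\delta$-derivative of the cost of an increment is $\frac12[\av{R^2}]$. It also shows that the $\delta$-derivative of $[\av{R^2}]$ is $[\av{R_{12}^2(R_{12}^2-2R_{13}^2-2R_{23}^2+3R_{34}^2)}]$, which is at most $4[\av{R^2}]$ in absolute value. So the cost lies between the two numbers
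\begin{equation}
\tfrac12\,\delta\,e^{\pm4\delta}\,[\av{R^2}],
\label{incr}
\end{equation}
where the average is taken before the increment is inserted.

\emph{Upper comparison.} Use Lemma~\ref{l:comp} with symmetric $t=\pm\sqrt\theta$, $p=\theta/(1-\theta)$ and $\alpha=\theta/(1-p)$. Condition (\ref{hyp}) holds because $-\ln(1-\theta m)\le\theta m+\theta^2m^2/\{2(1-\theta)\}$. In the $\pm$ model on $H$, gauge symmetry makes the sign average of $\av{S_iS_j}$ vanish for $i\ne j$. Jensen's inequality and (\ref{pen}) then remove the penalty.

Now replace the $\{p+o(1)\}L$ links of $H$ one at a time by increments with $\kappa(k)=k$. Given the other links, the ends of a link are uniform among at least $\{1-p-o(1)\}2L$ stubs. Its cost is therefore at most
\[
\frac{\theta\,[\av{R^2}]}{2(1-\theta)(1-p)^2}+o(1).
\]
By (\ref{incr}), an increment of suitable strength $\delta=\theta+O(\theta^2)$ costs at least as much. Thus $\Delta\le\Gamma(\lambda_+)$, with $\lambda_+=\theta^2+O(\theta^3)$.

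\emph{Lower comparison.} Put $\eta=\theta^{1/4}$, and use the truncated weights. Delete $\eta L$ links of the AFM model. By (\ref{cost}), this does not raise the deficit by more than $o(N)$. Replace the other links one at a time by increments.

At each step, the ends of the link are drawn from the set $F$ of unpaired stubs. This is a uniformly random set containing a fraction $s\ge\eta$ of all stubs. By the Chernoff bound for the hypergeometric law, a node with $\kappa_i>0$ has fewer than $(1-\eta)sk_i$ stubs in $F$ with probability at most $\epsilon_0=e^{-\eta^3/2\theta}$. Keeping only $n=2$ in (\ref{cost}), the link costs at least
\[
\tfrac12\theta^2(1-\eta)^2\big([\av{R^2}]-2\epsilon_0\big)-o(1).
\]
Choose $\delta=\theta^2(1-\eta)^2e^{-4\theta^2}$ in (\ref{incr}). Then $\Delta\ge\Gamma(\lambda_-)-\kb\epsilon_0$, with $\lambda_-=(1-\eta)\delta$. Here $\lambda_-/\theta^2\to1$, and $\epsilon_0$ is smaller than every power of $\theta$.

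\emph{Properties of $D$.} Take two measures $\zeta$ and $\tilde\zeta$, and subtract their Parisi equations. The Feynman--Kac formula gives the standard identity
\begin{equation}
D_\zeta(w)-D_{\tilde\zeta}(w)=\frac w2\int_0^\infty(\tilde x-x)\,\E\,\{\partial_h\tilde\phi(s,h_s)\}^2ds .
\label{FK}
\end{equation}
Here $h_0=0$ and $dh_s=\frac w2x(s)(\partial_h\phi+\partial_h\tilde\phi)\,ds+\sqrt w\,dB_s$, with $B$ a Brownian motion.

For $\tilde\zeta=\delta_0$ we have $\tilde\phi=\ln\cosh h$. The drift is at most $w$ in absolute value, so $\E\tanh^2h_s\le\min(1,4ws)$. Also, multiplying $w$ by a constant is equivalent to dilating $\zeta$ by that constant. From (\ref{FK}) we obtain
\begin{equation}
0\le D_\zeta(w)\le\min(w^2r^2,\,wr/2),\qquad
|D_\zeta(w)-D_\zeta(w')|\le\frac r2|w-w'| .
\label{D}
\end{equation}

\emph{Parisi formula.} Panchenko \cite{Pan15} proved that the limiting pressure of a Sherrington--Kirkpatrick model with finitely many species and a nonnegative definite variance matrix is the infimum of its Parisi functional. Our species are the values of $\kappa$, and the matrix $\lambda\kappa\kappa'/2\kb$ has rank one. The functional therefore depends on the species overlaps $q_\kappa$ only through $s=\kb^{-1}\sum_kP(k)\kappa(k)q_{\kappa(k)}$. Its single-spin covariances are $\lambda\kappa s$, and its global covariance is $\lambda\kb s^2/2$. Subtracting it from the annealed pressure gives
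\begin{equation}
\Gamma(\lambda)=\sup_\zeta\Big\{\sum_kP(k)D_\zeta(\lambda\kappa(k))-\frac{\lambda\kb r^2}4\Big\}.
\label{Par}
\end{equation}
The measures $\zeta$ are supported in $[0,s_{\max}]$, with $s_{\max}=\kb^{-1}\sum_kP(k)\kappa(k)$.

Unbounded weights are allowed in (\ref{Par}). Indeed, setting the weights above $K$ to zero changes both sides by $O(\lambda\sum_{k>K}kP(k))$. For the left side this follows from the derivative $\frac12[\av{R^2}]$, and for the right side from (\ref{FK}) and (\ref{D}).

\emph{Scaling.} Define $s_*$ by $s_*^{3-\gamma}=(c/\kb)\lambda^{\gamma-2}$, and put $a=\lambda s_*$. Dilating $\zeta$ by $s_*$ turns (\ref{Par}) into
\[
\frac{\Gamma(\lambda)}{\kb\lambda s_*^2}=\sup_\zeta\Big\{\sum_ka\,(ak)^{-\gamma}D_\zeta(ak)-\frac{r^2}4\Big\}.
\]
The sum starts at $k_0$ or at $1/\theta$, and the support now lies in $[0,s_{\max}/s_*]$. Take $\lambda=\lambda_\pm$ and $\theta\to0$. Then $a/\theta\to0$. Also $s_{\max}/s_*\to\infty$, since $s_{\max}\ge C^{-1}\theta^{\gamma-2}$.

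By (\ref{D}), this sum and the integral in (\ref{A}) are both at most $Cr^{\gamma-1}$. As $\gamma-1<2$, both suprema are finite and may be restricted to $r\le C'$. On that set, (\ref{D}) shows that the Riemann sum converges to the integral uniformly in $\zeta$. The supremum therefore tends to $A_\gamma$. The value of $\kb\lambda s_*^2$ gives the stated asymptotics.

\emph{Failure of replica symmetry.} We adapt Toninelli's argument \cite{Ton}. Let $G$ be a standard Gaussian variable. For a point mass, $D_{\delta_s}(w)=ws/2-\E\ln\cosh(\sqrt{ws}\,G)$. The expression in (\ref{A}) is then $C_\gamma s^{\gamma-1}-s^2/4$, with $C_\gamma>0$. It has a positive maximum at some $s_0>0$, where
\begin{equation}
\int_0^\infty w^{1-\gamma}\,\E\tanh^2(\sqrt{ws_0}\,G)\,dw=s_0 .
\label{stat}
\end{equation}

Apply (\ref{FK}) to $\tilde\zeta=\delta_{s_0}$ and $\zeta=(1-\eta)\delta_{s_0}+\eta\delta_{s_1}$, with $s_1>s_0$. As $\eta\to0$, the process $m_s=\tanh h_s$ on $[s_0,s_1]$ converges to the solution of
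\[
dm_s=\sqrt w\,(1-m_s^2)\,dB_s,\qquad m_{s_0}=\tanh(\sqrt{ws_0}\,G).
\]
By Fatou's lemma, the lower derivative at $\eta=0$ of the expression in (\ref{A}) is at least $\frac12\int_{s_0}^{s_1}I(s)\,ds$, where
\[
I(s)=\int_0^\infty w^{1-\gamma}\,\E m_s^2\,dw-s .
\]
By (\ref{stat}), $I(s_0)=0$. We have $d\,\E m_s^2/ds=w\,\E(1-m_s^2)^2$. A second use of Fatou's lemma shows that the lower right derivative of $I$ at $s_0$ is at least
\[
\int_0^\infty w^{2-\gamma}\,\E\cosh^{-4}(\sqrt{ws_0}\,G)\,dw-1 .
\]
The Gaussian Poincar\'e inequality is strict for nonlinear functions, so $\E\tanh^2(\sigma G)<\sigma^2\E\cosh^{-4}(\sigma G)$ for $\sigma>0$. Together with (\ref{stat}), this makes the last display positive. Taking $s_1$ close to $s_0$ and then $\eta$ small gives $A_\gamma>A_\gamma^{\rm RS}$. \qed

\section{Spin-glass behavior}

\subsection{Overlap parameter}

Let $q=N^{-1}\sum_iS_i^{(1)}S_i^{(2)}$ be the overlap of two replicas. The next result shows that a positive $\Delta$ implies SG order. It concerns the pairing ensemble, with no perturbation added to the energy.

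\begin{theorem}\label{t:q}
For every $P$ with finite mean, $\Delta(\theta)>0$ implies $\liminf_{N\to\infty}[\av{q^2}]>0$.
\end{theorem}

\proof Since $\ln Z$ is convex in $1/T$, the function $\Delta$ has one-sided derivatives $\Delta'_+\le\Delta'_-$. The right derivative is the limit of $\Delta'$ from the right along points of differentiability. Convexity also gives a stability property. If an ensemble differs from ours by $O(\eta N)+o(N)$ links, the $\theta$-derivative of its deficit per node is asymptotically within $o_\eta(1)$ of $[\Delta_+',\Delta'_-]$. Here $o_\eta(1)\to0$ as $\eta\to0$. Each link $uv$ contributes $[m/(1-\theta m)]$ to the derivative of the deficit, where $m=\av{S_uS_v}$ is computed without that link. Below, $C$ denotes constants that are locally bounded in $\theta\in(0,1)$.

\emph{Step 1: the overlap controls $\Delta'_+$.} Delete two random links $uv$ and $u'v'$, and denote correlations in the resulting graph by $m$. Apply the stability property to the graph that lacks only $u'v'$. This gives $\Delta'_+\le C\liminf\,[|m_{uv}|]$. The four freed stubs are exchangeable, so $m_{uv}$ and $m_{uu'}$ have the same law. In terms of averages in the full graph,
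\[
m_{uu'}=\frac{\av{(S_u+\theta S_v)(S_{u'}+\theta S_{v'})}}{\av{(1+\theta S_uS_v)(1+\theta S_{u'}S_{v'})}} .
\]
The denominator is at least $(1-\theta)^2$. Each term of the numerator is the correlation of two random stubs on different links. With $R$ the overlap for the weights $\kappa_i=k_i$, we conclude that $\Delta'_+\le C\liminf\,[\av{R^2}]^{1/2}$. For every $K$,
\[
\av{R^2}\le\Big(\frac{KN}{2L}\Big)^2\av{q^2}+\frac1L\sum_{i:\,k_i>K}k_i .
\]
The last term is asymptotically small for large $K$. So it suffices to show that $\Delta'_+>0$.

\emph{Step 2: $\Delta\le C(\Delta')^{1/4}$ wherever $\Delta'$ exists.} Fix a set $V$ of about $\eta N$ nodes, with even total degree and with the same limiting degree distribution and mean as the whole network. Delete the links inside $V$, whose expected number is $O(\eta^2N)$, and condition on them. Also delete $\lceil\sqrt N\rceil$ random links outside $V$. Let $G_j$ be the graph in which only the first $j$ of the links leaving $V$ are present. Let $F_j$ be its set of unpaired stubs outside $V$.

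Pairing the stubs of $F_0$ at random turns $G_0$ into a pairing model on the nodes outside $V$. By (\ref{cost}), the deficit of $G_0$ is thus at most $(1-\eta)N\Delta+o(N)$. The at most $\eta\kb N+o(N)$ links leaving $V$ must therefore have total cost at least $\eta N\Delta-O(\eta^2N)-o(N)$.

Link $j+1$ joins a given node $i\in V$ to a uniform stub $u\in F_j$. Let $Q_2$ refer to $F_j$ and $G_j$. By the Cauchy--Schwarz inequality, the cost of this link is at most
\[
C\,[\E_u|\av{S_iS_u}|]\le C\,[\av{S_i^{(1)}S_i^{(2)}Q_2}]^{1/2}\le C\,[\av{Q_2^2}]^{1/4}.
\]

To bound $[\av{Q_2^2}]$, remove a link of $G_j$ outside $V$. Its stubs are exchangeable with those of $F_j$. By (\ref{Q}), its contribution to the derivative of the deficit is $\sum_n\theta^{n-1}[\av{Q_n^2}]+O(N^{-1/2})$, evaluated without the link. Restoring the link changes Gibbs probabilities by a bounded factor. The contribution is therefore at least $C^{-1}[\av{Q_2^2}]-o(1)$. The links leaving $V$ contribute $O(\eta N)$ in total. Stability now gives $[\av{Q_2^2}]\le C\Delta'+o_\eta(1)$, uniformly in $j$. Hence
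\[
\eta\Delta\le C\eta\{\Delta'+o_\eta(1)\}^{1/4}+O(\eta^2).
\]
Dividing by $\eta$ and letting $\eta\to0$ proves Step 2. Approaching $\theta$ from the right then gives $\Delta'_+\ge(\Delta/C)^4>0$. \qed

\subsection{Transition temperature}

\begin{theorem}\label{t:Tc}
For every $P$ with finite mean, $\Delta>0$ if and only if $\nu\tanh^2(J/T)>1$. When $1<\nu<\infty$, the free energy is thus paramagnetic exactly for $T\ge T_c$, where
\begin{equation}
T_c=\frac J{\artanh(\nu^{-1/2})},
\label{Tc}
\end{equation}
and there is SG order at every $0<T<T_c$. When $\nu=\infty$, and in particular for $2<\gamma\le3$, there is SG order at every $T>0$.
\end{theorem}

\proof If $\nu\theta^2<1$, choose $\tau$ so close to $1$ that $p\nu<1$. Then $y=0$, and Proposition~\ref{p:up} gives $\Delta=0$. The case $\nu\theta^2=1$ follows by continuity. If $\nu\theta^2>1$, the right side of (\ref{low}) is positive for small $z$, because $\nu(z)\uparrow\nu$ as $z\downarrow0$. Theorem~\ref{t:q} gives the statements on SG order. \qed

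For scale-free networks with $\gamma>3$, $\nu+1$ is the mean of the distribution proportional to $k^{1-\gamma}$ on $k\ge k_0$. This mean increases strictly when $\gamma$ is lowered or $k_0$ is raised. So (\ref{Tc}) proves both trends seen in Ref.~\cite{Herrero}. The parameter $\varepsilon$ of Theorem~\ref{t:exp} is of order $T_c-T$.

The value of $T_c$ is sensitive to the form of $P$ at small degrees. For $k_0=3$ and $\gamma=5$, the discrete power law has $\nu\approx2.89$ and $T_c\approx1.48J$. The continuum approximation used in Ref.~\cite{Herrero} to estimate the mean degree gives $\nu=3.5$ and $T_c\approx1.68J$, close to the value $1.65J$ reported there.

For $\gamma=3$ and $k_0=5$, the same paper reports $T_c=4.8(2)J$. By Theorem~\ref{t:Tc}, no finite value survives the limit $N\to\infty$. Theorem~\ref{t:exp} suggests why the order is hard to detect in this case: its contribution to the free energy decays exponentially in $T^2$.

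\section{Conclusions}

The AFM Ising model on uncorrelated scale-free networks has a finite SG transition temperature exactly when $\gamma>3$. For $2<\gamma\le3$ it is a spin glass at all temperatures, which answers the question of Ref.~\cite{Herrero}.

Comparison with bond percolation fixes the order of the transition. The singular part of the free energy is cubic in $T_c-T$ for $\gamma>4$, and its exponent $(\gamma-1)/(\gamma-3)$ diverges as $\gamma$ decreases to $3$. For $2<\gamma<3$, the high-temperature behavior is governed by a Parisi problem that depends only on $\gamma$. Its RS approximation gives the right power of $T$ but the wrong amplitude, so replica symmetry breaking matters at leading order however high the temperature.

We have not determined the amplitudes for $\gamma\ge3$, nor the critical exponent of the overlap itself.

\end{document}
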